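\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof of the strong asymptotics for the Pollaczek multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aptekarev, L\'opez Lagomasino and Mart\'{\i}nez-Finkelshtein found the strong asymptotics of the Pollaczek multiple orthogonal polynomials by means of a $3\times3$ Riemann--Hilbert problem. We prove their theorem, with the same error terms, by applying Laplace's method to Cauchy's integral for a generating function. A concavity argument shows that the circle through the saddle point is always an admissible contour. The same circle gives the bulk limits of the correlation kernel. The weak asymptotics is not used.
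\end{abstract}

\section{Introduction}

Let $w_1,w_2$ be two weights on $\R_+=[0,+\infty)$, all of whose moments are finite, and let
\[
V_n=\operatorname{span}\{x^kw_j(x):\ 0\le k\le n-1,\ j=1,2\}.
\]
A monic polynomial $P_n$ of degree $2n$ is a \emph{multiple orthogonal polynomial} of type II for the multi-index $(n,n)$ if $\int_0^\infty P_nf\,dx=0$ for every $f\in V_n$. The same data define a \emph{multiple orthogonal polynomial ensemble} of $2n$ particles \cite{Borodin,Kuijlaars}. Its correlation functions are determinants built from the kernel
\begin{equation}\label{kerneldef}
\sum_{k=0}^{2n-1}S_k(x)R_k(y),\qquad\text{where}\quad \int_0^\infty S_jR_k\,dx=\delta_{jk},
\end{equation}
$(S_k)$ is a basis of the polynomials of degree less than $2n$, and $(R_k)$ is a basis of $V_n$. The sum does not depend on the choice of these dual bases.

Our subject is the Nikishin system formed by the Pollaczek weights
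\[
w_1(x)=\frac1{\sinh(\pi\sqrt x/2)},\qquad w_2(x)=\frac1{\sqrt x\,\cosh(\pi\sqrt x/2)}.
\]
Throughout the paper $m=2n$. The monic polynomial associated with the rescaled weights $w_j(m^2x)$ is
\[
Q_n(z)=m^{-2m}P_n(m^2z),
\]
and we write $K_n$ for the kernel \eqref{kerneldef} of these rescaled weights.

Roots, logarithms and $\arccos$ are principal branches unless we continue them along a path. The subscripts $+$ and $-$ indicate limits on $\R$ from above and from below, $\R_-=(-\infty,0]$, and $\PP^\mu(z)=-\int\log|z-x|\,d\mu(x)$. Put
\[
q=\frac{\sqrt5-1}2,\qquad p_+=q^{-5},\qquad p_-=-q^5 .
\]
Let $\zeta_1(z)=1+\OO(1/z)$ and $\zeta_2(z)=z^{-1/2}+\OO(1/z)$, $z\to\infty$, be branches of the algebraic function given by
\begin{equation}\label{curve}
z=\frac{1+\zeta}{\zeta^2(1-\zeta)} .
\end{equation}
Let $\lambda_1$ be the first component of the vector equilibrium measure of Proposition~\ref{prop:eq} below. It has mass $2$, support $[0,p_+]$, and an analytic density $\lambda_1'$ on $(0,p_+)$. We set
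\[
g_1(z)=\int\log(z-x)\,d\lambda_1(x),\qquad \psi(x)=-2\pi i\int_x^{p_+}d\lambda_1 ,
\]
and continue $\psi$ analytically from $(0,p_+)$ to nearby complex points.

The main result of \cite{ALM1} reads as follows.

\begin{theorem}\label{thm:main}
Let $\HH$ be the branch of
\[
\HH(\zeta)=\frac{\zeta}{\sqrt2}\left(\frac{1+\zeta}{\zeta^2+\zeta-1}\right)^{1/2}
\]
that is holomorphic in $\C\setminus(-\infty,q]$ and satisfies $\HH(1)=1$.
\begin{enumerate}
\item[(i)] Uniformly on closed subsets of $\C$ that do not meet $[0,p_+]$,
\begin{equation}\label{outer}
Q_n(z)=e^{ng_1(z)}\,\HH(\zeta_1(z))\left(1+\OO\left(\frac1{n(|z|+1)}\right)\right).
\end{equation}
\item[(ii)] There is a complex neighborhood $U$ of $(0,p_+)$ such that, uniformly on compact subsets of $U\cap\{\Im z\ge0\}$,
\begin{equation}\label{inner}
Q_n(z)=e^{ng_1(z)}\left(\HH(\zeta_1(z))+e^{n\psi(z)}\HH(\zeta_2(z))+\OO\left(\frac1n\right)\right).
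\end{equation}
In particular, uniformly on compact subsets of $(0,p_+)$,
\begin{equation}\label{oncut}
Q_n(x)=e^{ng_{1+}(x)}\HH(\zeta_{1+}(x))+e^{ng_{1-}(x)}\HH(\zeta_{1-}(x))+\OO\left(\frac{|e^{ng_{1+}(x)}|}n\right).
\end{equation}
\end{enumerate}
\end{theorem}

We also prove the companion result of \cite{ALM1} on the kernel. It is convenient to state it for
\[
\widetilde K_n(x,y)=e^{n\PP^{\lambda_1}(x)}K_n(x,y)\,e^{-n\PP^{\lambda_1}(y)},
\]
which has the same diagonal and the same correlation functions as $K_n$.

\begin{theorem}\label{thm:kernel}
If $x^*\in(0,p_+)$, then $K_n(x^*,x^*)/n\to\lambda_1'(x^*)$ and, uniformly for bounded real $x$ and $y$,
\[
\lim_{n\to\infty}\frac1{n\lambda_1'(x^*)}\,\widetilde K_n\left(x^*+\frac x{n\lambda_1'(x^*)},\,x^*+\frac y{n\lambda_1'(x^*)}\right)=\frac{\sin\pi(x-y)}{\pi(x-y)} .
\]
\end{theorem}

\begin{remark}
We have written out two factors that are not displayed in \cite{ALM1}. Formula \eqref{oncut} is printed there with a bare $\OO(1/n)$. It is deduced as the boundary case of \eqref{inner}, so that error is relative to the common modulus of the two exponentials. The sine limit is printed for $K_n$ itself. Formula \eqref{rawlimit} below shows that a conjugation such as $\widetilde K_n$ is necessary.
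\end{remark}

The proof in \cite{ALM1} takes Sorokin's solution \cite{Sorokin} of the equilibrium problem as its input. It then transforms a $3\times3$ Riemann--Hilbert problem four times, with a global parametrix on a three-sheeted surface, two Airy parametrices and a Bessel parametrix. That analysis also reaches the endpoints of $[0,p_+]$, which are not part of the two theorems and which we do not treat. We know of no other earlier proof of Theorem~\ref{thm:main}.

The work closest to ours in method is \cite{Sorokin}. According to the account in \cite[Section~3]{ALM2}, the weak asymptotics was obtained there from an explicit generating function by a weak form of Darboux's method. Thus the idea of using a generating function belongs to Sorokin, as does the curve \eqref{curve}. Expressions for the equilibrium densities through logarithms of algebraic functions appear in \cite[Section~3]{ALM2}. Integration over circles through saddle points is a classical device; see \cite{Neuschel} for its use with another family of multiple orthogonal polynomials. Our double integral for $K_n$ is of the kind studied in \cite{CZ}. In estimating it we borrow, from the analysis of the deformed Gaussian unitary ensemble \cite{Johansson,Shcherbina}, the idea of integrating along the locus of the saddle points.

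What we add is Lemma~\ref{lem:circle}, which settles the choice of contour for all $z\ne0,p_+$ at once. Sections~\ref{sec:gf} and~\ref{sec:eq} derive the generating function and the equilibrium measure from scratch. Apart from textbook analysis we quote only the positivity of the logarithmic energy, and only for the uniqueness of the equilibrium measure.

\section{Characterization by a generating function}\label{sec:gf}

Let $\D$ be the open unit disk. For $u\in\D\setminus(-1,0]$ define
\[
\theta(u)=\arccos\frac1{1+u},\qquad \tau(u)=\frac{(1+u)(2+u)^{1/2}}{u^{1/2}} .
\]
Since $\Re\frac1{1+u}>0$, we have $0<\Re\theta<\pi/2$. Also, $\Im\theta$ has the sign of $\Im u$. Differentiation gives
\begin{equation}\label{dtheta}
u\,\theta'(u)=1/\tau(u).
\end{equation}
Hence $\theta(u)=(2u)^{1/2}(1+\cdots)$ and $\tau(u)=(2/u)^{1/2}(1+\cdots)$, with power series that converge in $\D$. Both functions can be continued along any path in $\D\setminus\{0\}$, and we always continue them together. They change sign after one turn around $0$, while $\theta^2$, $\tau\theta$ and $\theta/\tau$ are holomorphic in $\D$. In particular, the expansion
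\begin{equation}\label{gf}
\frac{\cosh\bigl(x^{1/2}\theta(u)\bigr)}{1+u}=\sum_{k=0}^\infty S_k(x)u^k,\qquad u\in\D,
\end{equation}
defines polynomials $S_k$ of degree $k$ with leading coefficient $2^k/(2k)!$.

\begin{proposition}\label{prop:gf}
The functions $R_0,\dots,R_{m-1}$ given by
\begin{equation}\label{Rk}
R_k(Y^2)=\frac1{2\pi iY}\int_{-i\infty}^{i\infty}e^{-Y\eta}(1+v)v^k\,d\eta,\qquad v=\sec\eta-1,\quad Y>0,
\end{equation}
form a basis of $V_n$, and $\int_0^\infty S_jR_k\,dx=\delta_{jk}$ for all $j\ge0$. Consequently $P_n$ exists and is unique, and
\begin{equation}\label{QK}
Q_n(z)=\frac{(2m)!}{(2m^2)^m}\,S_m(m^2z),\qquad K_n(x,y)=m^2\sum_{k=0}^{m-1}S_k(m^2x)R_k(m^2y).
\end{equation}
\end{proposition}

\begin{proof}
For $f\in V_n$ and $|\Re\eta|<\pi/2$ let
\[
\widehat f(\eta)=\int_0^\infty\cosh(\eta\sqrt x)f(x)\,dx=\int_{\R}e^{\eta Y}|Y|f(Y^2)\,dY .
\]
The classical integrals
\[
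\int_0^\infty\frac{\cosh\eta Y}{\cosh(\pi Y/2)}\,dY=\sec\eta,\qquad \int_0^\infty\frac{\sinh\eta Y}{\sinh(\pi Y/2)}\,dY=\tan\eta
\]
give $\widehat w_2=2\sec\eta$ and, after differentiating the second one, $\widehat w_1=2\sec^2\eta$. Multiplying $f$ by $x$ amounts to differentiating $\widehat f$ twice, and
\[
(\sec^j\eta)''=j(j+1)\sec^{j+2}\eta-j^2\sec^j\eta .
\]
So the transforms of $w_2,w_1,xw_2,xw_1,\dots,x^{n-1}w_1$ are polynomials in $\sec\eta$, without constant term, of exact degrees $1,2,\dots,m$. Therefore $V_n$ has a basis with $\widehat R_k=(1+v)v^k$, $0\le k<m$, and Fourier inversion gives \eqref{Rk}. Taking $\eta=\theta(u)$ with $u$ small, we get
\[
\int_0^\infty\frac{\cosh(\sqrt x\,\theta(u))}{1+u}\,R_k(x)\,dx=u^k .
\]
The integral converges uniformly near $u=0$, so we may compare Taylor coefficients. This proves the biorthogonality. It follows that $\sum_{j\le m}c_jS_j$ is orthogonal to $V_n$ exactly when $c_0=\dots=c_{m-1}=0$, and rescaling gives \eqref{QK}.
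\end{proof}

\section{Equilibrium problem and the $g$-function}\label{sec:eq}

The saddle point method will produce powers of
\[
E(u)=\frac2u\,e^{\tau(u)\theta(u)-2},\qquad u\in\D\setminus\{0\}.
\]
In this section we locate the saddle points and relate $E$ to $g_1$.

The substitution $\zeta=1/(1+u)$ turns \eqref{curve} into the cubic equation $Z(u)=z$, where
\[
Z(u)=\tau(u)^2=\frac{(1+u)^2(2+u)}u,\qquad Z'(u)=\frac{2(1+u)(u-q)(u+1/q)}{u^2}.
\]
On the real line $Z$ is monotone between consecutive entries of the table
\[
\begin{array}{c|ccccc|ccc}
u&-\infty&-2&-1/q&-1&0^-&0^+&q&+\infty\\ \hline
Z(u)&+\infty&0&p_-&0&-\infty&+\infty&p_+&+\infty
\end{array}
\]
All critical values are real. So for $\Im z>0$ the three roots $u_j(z)$ are holomorphic and non-real, and they are continuous up to $\R$. At real points $u_j$ means $u_{j+}$. We number the roots so that $u_3<0<u_1<q<u_2$ on $(p_+,+\infty)$, and put $\zeta_j=1/(1+u_j)$. At infinity $u_1\sim2/z$, $u_2=z^{1/2}+\OO(1)$ and $u_3=-z^{1/2}+\OO(1)$, so this numbering agrees with the Introduction.

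The root $u_1$ inverts $Z$ on $(-1,q)$, and $u_3$ inverts $Z$ on $(-\infty,-1/q)$. By reflection, $u_1$ is holomorphic in $\overline\C\setminus[0,p_+]$ and $u_3$ in $\C\setminus(-\infty,p_-]$. From the table we read off
\begin{equation}\label{order}
\begin{array}{ll}
-1<\zeta_3<0<\zeta_2<q<\zeta_1<1&\text{on }(p_+,+\infty),\\[2pt]
-1<\zeta_3<0,\quad\zeta_2=\overline{\zeta_1}\notin\R&\text{on }(0,p_+),\\[2pt]
\zeta_1>1,\quad\zeta_2<\zeta_3<-1&\text{on }(p_-,0),\\[2pt]
\zeta_1>1,\quad\zeta_2=\overline{\zeta_3}\notin\R&\text{on }(-\infty,p_-).
\end{array}
\end{equation}
Since $u_1u_2u_3=-2$, we have $|u_1|^2=2/|u_3|<1$ on $(0,p_+)$. By the maximum principle, $u_1$ maps $\overline\C\setminus[0,p_+]$ into $\D$. Analytic continuation from $(p_+,+\infty)$ gives $\tau(u_1(z))=z^{1/2}$ for $z\notin(-\infty,p_+]$.

For $\Im z>0$ let $\theta_j=\arccos\zeta_j$, and extend it to $\R\setminus\{0\}$ by continuity. On $(p_+,+\infty)$ the roots $u_1,u_3$ decrease and $u_2$ increases. Hence
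\begin{equation}\label{signs}
\Im u_j\ \text{ and }\ \Im\theta_j\ \text{ have the sign }(-1)^j\ \text{ for }\Im z>0 .
\end{equation}
Vi\`ete's formulas for $z\zeta^3-z\zeta^2+\zeta+1=0$ give
\[
\zeta_1+\zeta_2+\zeta_3=1,\qquad \zeta_1^2+\zeta_2^2+\zeta_3^2-2\zeta_1\zeta_2\zeta_3=1 .
\]
The second identity says that $(\zeta_3-\zeta_1\zeta_2)^2=(1-\zeta_1^2)(1-\zeta_2^2)$, that is, $\zeta_3=\cos(\theta_1\pm\theta_2)$. On $(p_+,+\infty)$ we have $\theta_1,\theta_2\in(0,\pi/2)$ and $\zeta_3<0$, which forces the plus sign. By analytic continuation,
\begin{equation}\label{sum}
\theta_3=\theta_1+\theta_2 .
\end{equation}
On $(0,p_+)$ we write $\theta_2=\overline{\theta_1}=a+ib$; here $0<a<\pi/2$ and $b>0$.

The equilibrium problem of \cite{Sorokin,ALM1} has the external field $\pi\sqrt x$ on $\R_+$ and the constraint $d\sigma=dx/(2\sqrt{|x|})$ on $\R_-$. The competing measures are positive, have finite logarithmic energy, and integrate $\log(1+|x|)$.

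\begin{proposition}\label{prop:eq}
There is exactly one pair of measures, $\lambda_1$ of mass $2$ on $\R_+$ and $\lambda_2\le\sigma$ of mass $1$ on $\R_-$, such that for some constant $\omega$
\begin{align*}
W_1&:=2\PP^{\lambda_1}-\PP^{\lambda_2}+\pi\sqrt x\ge\omega\ \text{ on }\R_+,&&\text{with equality on }\supp\lambda_1,\\
W_2&:=2\PP^{\lambda_2}-\PP^{\lambda_1}\le0\ \text{ on }\R_-,&&\text{with equality on }\supp(\sigma-\lambda_2).
\end{align*}
For this pair $\supp\lambda_1=[0,p_+]$, $\supp\lambda_2=\R_-$, $\supp(\sigma-\lambda_2)=(-\infty,p_-]$, and equality holds only on the sets indicated. Moreover,
\begin{equation}\label{gE}
\lambda_1'(x)=\frac{b(x)}{\pi\sqrt x},\qquad e^{g_1(z)}=E(u_1(z))^2 .
\end{equation}
\end{proposition}

\begin{proof}
The functions
\[
G_1(z)=\frac{\theta}{\tau}(u_1(z)),\qquad G_2(z)=\frac{\arccos\zeta_3(z)-\pi/2}{z^{1/2}}
\]
are holomorphic off $[0,p_+]$ and off $\R_-$, respectively, and real on the rest of $\R$. They have continuous boundary values except at $0$, where they are $\OO(|z|^{-1/2}\log|1/z|)$. At infinity $G_1=2/z+\OO(z^{-2})$ and $G_2=1/z+\OO(|z|^{-3/2})$. By Cauchy's formula, $G_j(z)=\int(z-x)^{-1}d\lambda_j(x)$ with the densities $-\Im G_{j+}/\pi$, namely
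\[
\lambda_1'=\frac b{\pi\sqrt x}\ \text{ on }(0,p_+),\qquad \lambda_2'=\frac{\Re\theta_3-\pi/2}{\pi\sqrt{|x|}}\ \text{ on }(-\infty,0).
\]
By \eqref{order}, $\Re\theta_3=\pi$ on $(p_-,0)$. On $(-\infty,p_-)$ the number $\zeta_3$ is non-real with $2\Re\zeta_3=1-\zeta_1<0$, so $\pi/2<\Re\theta_3<\pi$. Thus $\lambda_1$, $\lambda_2$ and $\sigma-\lambda_2$ are positive and have the stated supports. The masses of $\lambda_1$ and $\lambda_2$ are the limits of $zG_j(z)$ as $z\to+\infty$, which are $2$ and $1$.

The densities belong to $L^{3/2}$, so the potentials are continuous. On $\R\setminus\{0\}$ their derivatives are $-\Re G_{j+}$. Since $G_1=\theta_1/z^{1/2}$ for $\Im z>0$, identity \eqref{sum} gives
\[
W_1'(x)=\frac{\Re(\theta_2-\theta_1)}{\sqrt x}\quad(x>0),\qquad W_2'(x)=-\frac{\Im(\theta_2+\theta_3)}{\sqrt{|x|}}\quad(x<0).
\]
By \eqref{order}, $W_1'=0$ on $(0,p_+)$, $W_1'>0$ on $(p_+,+\infty)$, and $W_2'=0$ on $(-\infty,p_-)$. On $(p_-,0)$, relations \eqref{order} and \eqref{signs} give $\Im(\theta_2+\theta_3)=\arccosh|\zeta_2|-\arccosh|\zeta_3|>0$, so $W_2'<0$. Further, $\int\log(z-x)\,d\lambda_2(x)-\log z$ tends to $0$ as $z\to+\infty$ and has derivative $\OO(|z|^{-3/2})$. Integrating along large semicircles, we see that it tends to $0$ in every direction. Hence $W_2(-\infty)=0$, and all the conditions hold.

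Let $(\mu_1,\mu_2)$ be another solution, with functions $W_j^\mu$, and let $\nu_j=\mu_j-\lambda_j$. The conditions imply $\int W_j^\mu\,d\nu_j\le0\le\int W_j\,d\nu_j$. Subtracting and summing over $j$, we get
\[
I(\nu_1)+I(\nu_2)+I(\nu_1-\nu_2)\le0,\qquad I(\nu)=\int\PP^\nu d\nu .
\]
If $\nu$ is a difference of two measures of our class with equal masses, then $I(\nu)\ge0$, with equality only for $\nu=0$ \cite[Theorem~2.5]{CKL}. So $\nu_1=\nu_2=0$.

Finally, \eqref{dtheta} gives $d\log E^2=2\theta\,d\tau=(\theta/\tau)\,dZ$. Hence $E(u_1(z))^2$ and $e^{g_1(z)}$ have the same logarithmic derivative $G_1$. Both are asymptotic to $z^2$ at infinity, so they coincide.
\end{proof}

\section{Saddle point analysis}

\subsection{The integral}

Let $t^2=z$. We apply Cauchy's formula to \eqref{gf}. Since $\theta$ changes sign after one turn, the two exponentials in $\cosh(mt\theta)$ combine into a single integral over any closed path $\Gamma$ in $\D\setminus\{0\}$ that winds \emph{twice} around $0$, with $\theta$ continued along $\Gamma$. By \eqref{QK},
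\begin{equation}\label{integral}
Q_n(z)=c_m\sqrt{\frac m{4\pi}}\oint_\Gamma\left(\frac2u\,e^{t\theta(u)-2}\right)^m\frac{du}{iu(1+u)},
\end{equation}
where, by Stirling's formula,
\[
c_m=\frac{(2m)!}{\sqrt{4\pi m}\,(2m/e)^{2m}}=1+\OO(1/m).
\]
By \eqref{dtheta}, the phase $\Phi(u)=t\theta(u)-\log u$ satisfies
\begin{equation}\label{phase}
u\frac{d\Phi}{du}=\frac t\tau-1,\qquad \Bigl(u\frac d{du}\Bigr)^2\Phi=\frac t\tau\cdot\frac\kappa2,
\end{equation}
where
\begin{equation}\label{kappa}
\kappa(u)=-\frac{uZ'(u)}{Z(u)}=\frac2{1+u}+\frac2{2+u}-2=\frac{2(1-u-u^2)}{(1+u)(2+u)} .
\end{equation}
The saddle points are thus the solutions of $\tau(u)=t$. They are roots of $Z(u)=z$, and at such a point the $m$-th power in \eqref{integral} equals $E(u)^m$.

\subsection{The circle through the saddle point}

On a circle centered at $0$ the size of the $m$-th power in \eqref{integral} depends only on $\Re(t\theta)$. The next lemma locates its maximum. Note that $|\Re(t\theta)|$ does not depend on the signs chosen for $t$ and $\theta$.

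\begin{lemma}\label{lem:circle}
Suppose that either $z\in\C\setminus[0,p_+]$ and $u_0=u_1(z)$, or $z\in(0,p_+)$ and $u_0=u_{1\pm}(z)$. Let $t^2=z$. Then $\Re\kappa(u_0)>0$, $\Re(\tau\theta)(u_0)>0$, and
\[
\bigl|\Re\bigl(t\theta(u)\bigr)\bigr|\le\Re(\tau\theta)(u_0)\qquad\text{for }|u|=|u_0| .
\]
Equality holds only at $u_0$ in the first case, and only at $u_0$ and $\overline{u_0}$ in the second.
\end{lemma}

\begin{proof}
By symmetry we may assume that $u_0=re^{i\alpha_0}$ with $0<r<1$ and $0\le\alpha_0\le\pi$. Then $\Im z\le0$ by \eqref{signs}. On the semicircle $u=re^{i\alpha}$, $0\le\alpha\le\pi$, we use the principal values of $\theta$ and $\tau$ (their limits at $\alpha=\pi$), and we take $t=\tau(u_0)$. Consider
\[
A(\alpha)=2\arg\tau(u)=2\arg(1+u)+\arg(2+u)-\alpha .
\]
Both arguments on the right lie in $[0,\alpha/2]$, so $-\pi\le A\le\pi/2$. Since $A(\alpha_0)$ is an argument of $z$, it follows that
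\begin{equation}\label{A0}
-\pi\le A(\alpha_0)\le0=A(0).
\end{equation}
By \eqref{kappa},
\[
A'(\alpha)=-\Re\kappa(u)=\frac12-\frac{1-r^2}{|1+u|^2}-\frac{4-r^2}{2\,|2+u|^2}.
\]
The distances $|1+u|$ and $|2+u|$ decrease as $\alpha$ grows, so \emph{$A$ is strictly concave on $[0,\pi]$}. We conclude that
\[
A'(\alpha_0)<0,\qquad A>A(\alpha_0)\ \text{ on }(0,\alpha_0),\qquad A<A(\alpha_0)\ \text{ on }(\alpha_0,\pi).
\]
For $\alpha_0>0$ this follows from \eqref{A0}. For $\alpha_0=0$ it follows from $0<u_0<q$, which gives $A'(0)=-\kappa(u_0)<0$. In particular, $\Re\kappa(u_0)>0$.

Now let $h(\alpha)=\Re(t\theta(u))$. By \eqref{dtheta},
\[
h'(\alpha)=\Re\frac{it}{\tau(u)}=\Bigl|\frac t{\tau(u)}\Bigr|\,\sin\frac{A(\alpha)-A(\alpha_0)}2 .
\]
So $h$ increases strictly up to $\alpha_0$ and decreases strictly after it. By \eqref{A0}, $t$ lies in the closed fourth quadrant, while $\theta(u)$ lies in the closed first quadrant. Hence both terms in
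\[
h=\Re t\,\Re\theta+|\Im t|\,\Im\theta
\]
are non-negative. This proves the assertion on the upper semicircle, and shows that $h(\alpha_0)>0$.

Replacing $u$ by $\overline u$ changes the sign of the second term, which cannot increase the modulus of the sum. So the inequality also holds on the lower semicircle, where equality is possible only at $\overline{u_0}$. If $z\notin\R$, both terms are positive at $u_0$, and the inequality at $\overline{u_0}$ is strict. If $z\in\R\setminus[0,p_+]$, then $\overline{u_0}=u_0$.
\end{proof}

\subsection{Laplace's formula}

We recall Laplace's formula with the uniformity that we need. Primes denote derivatives in $s$.

\begin{lemma}\label{lem:laplace}
Let $\Delta$ be a compact interval with $0$ in its interior. Let $f_z(s)$ and $\beta_z(s)$, together with all their derivatives in $s\in\Delta$, be continuous in $(s,z)$. Assume that $f_z(0)=f_z'(0)=0$ for all $z$, and that for one value $z_0$
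\[
\Re f_{z_0}''(0)<0,\qquad \Re f_{z_0}(s)<0\quad\text{for }s\ne0 .
\]
Then, uniformly for $z$ near $z_0$,
\[
\sqrt{\frac m{4\pi}}\int_\Delta\beta_z\,e^{mf_z}\,ds=\frac{\beta_z(0)}{(-2f_z''(0))^{1/2}}+\OO\left(\frac1m\right).
\]
\end{lemma}

\begin{proof}
The function $\Re f_z(s)/s^2$ extends continuously to $s=0$ and is negative on $\Delta$ for $z=z_0$. So it is at most $-c<0$ for $z$ near $z_0$. Taylor's formula then gives
\begin{multline*}
\beta_ze^{mf_z}=e^{mf_z''(0)s^2/2}\Bigl(\beta_z(0)+\beta_z'(0)s+\frac m6\beta_z(0)f_z'''(0)s^3\Bigr)\\
+\OO\bigl((s^2+ms^4+m^2s^6)e^{-cms^2}\bigr).
\end{multline*}
The remainder integrates to $\OO(m^{-3/2})$. The integral of the first term may be extended to $\R$ with an exponentially small error, and then its odd part contributes nothing.
\end{proof}

\section{Asymptotics}

We begin by identifying the amplitude. For $\zeta=1/(1+u)$, formula \eqref{kappa} gives
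\[
\frac{\zeta^2(1+\zeta)}{2(\zeta^2+\zeta-1)}=\frac1{(1+u)^2\kappa(u)} .
\]
In $\overline\C\setminus[0,p_+]$ the function $\zeta_1$ omits $(-\infty,q]$ by \eqref{order}, and $\Re\kappa(u_1)>0$ by Lemma~\ref{lem:circle}. Hence
\begin{equation}\label{amplitude}
\HH(\zeta_j)=\frac1{(1+u_j)\,\kappa(u_j)^{1/2}}
\end{equation}
holds there for $j=1$: the two sides are holomorphic, have the same square, and equal $1$ at infinity. On $(0,p_+)$ we have $u_{2+}=u_{1-}\notin\R$ and $\Re\kappa(u_{1\pm})>0$. By continuity, \eqref{amplitude} holds for both $j=1$ and $j=2$ at the points near $(0,p_+)$ with $\Im z\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $z$ be close to a point $z_0\in\C\setminus[0,p_+]$. In \eqref{integral} take $t=\tau(u_1(z))$ and the path
\[
u=u_1(z)e^{is},\qquad -2\pi\le s\le2\pi,
\]
with the branches continued from a fixed determination near $u_1(z_0)$. Put $f_z(s)=\Phi(u)-\Phi(u_1(z))$ and $\beta_z(s)=1/(1+u)$. By \eqref{phase}, $f_z'(0)=0$ and $-2f_z''(0)=\kappa(u_1(z))$. By Lemma~\ref{lem:circle}, $\Re f_z''(0)<0$ and $\Re f_z(s)<0$ for $s\ne0$; this includes $s=\pm2\pi$, where $\Re(t\theta)$ is negative. Lemma~\ref{lem:laplace} and \eqref{amplitude} yield
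\[
Q_n(z)=E(u_1(z))^m\bigl(\HH(\zeta_1(z))+\OO(1/n)\bigr).
\]
Since $E(u_1)^m=e^{ng_1}$ by \eqref{gE}, and $\HH(\zeta_1)\neq0$, this is \eqref{outer} on compact sets.

The relative error $\varepsilon_n=Q_ne^{-ng_1}/\HH(\zeta_1)-1$ is holomorphic in $\overline\C\setminus[0,p_+]$, and it vanishes at infinity because $Q_n$ is monic. The maximum principle for $z\varepsilon_n(z)$ in $|z|\ge2p_+$ gives $\varepsilon_n(z)=\OO(1/(n|z|))$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $x_0\in(0,p_+)$ and write $u_1(x_0)=re^{-i\alpha_0}$, $u_2(x_0)=re^{i\alpha_0}$, with $0<\alpha_0<\pi$. For $z$ near $x_0$ with $\Im z\ge0$, we bend the circle so that it passes through both saddle points:
\[
u=r\exp\bigl(i\alpha+\delta_0(z)+\delta_1(z)\sin\alpha\bigr),\qquad -2\pi\le\alpha\le2\pi,
\]
where
\[
\delta_0(z)+(-1)^j\delta_1(z)\sin\alpha_0=\log\frac{u_j(z)}{u_j(x_0)},\qquad j=1,2 .
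\]
The functions $\delta_0,\delta_1$ are continuous and vanish at $x_0$, and $u=u_j(z)$ for $\alpha=(-1)^j\alpha_0$. We use this path in \eqref{integral}, with $t=z^{1/2}$ and with the principal branches at $\alpha=0$. Then $\tau=t$ at $\alpha=\pm\alpha_0$, so both points are critical for the phase.

Split the integral at $\alpha=0$. For $z=x_0$, Lemma~\ref{lem:circle} shows that $\Re\Phi$ attains its maximum over $[-2\pi,0]$ only at $-\alpha_0$, and over $[0,2\pi]$ only at $\alpha_0$. It also gives $\Re\kappa>0$ at these points. So Lemma~\ref{lem:laplace} applies to each half. Here
\[
\beta_z=\frac\rho{1+u},\qquad -2f_z''(0)=\rho(\alpha_0)^2\kappa(u_j),\qquad\text{with }\rho=\frac1{iu}\frac{du}{d\alpha}=1-i\delta_1\cos\alpha .
\]
The factor $\rho$ is close to $1$ and cancels. By \eqref{amplitude}, uniformly near $x_0$,
\begin{equation}\label{two}
Q_n(z)=\sum_{j=1}^2E(u_j(z))^m\bigl(\HH(\zeta_j(z))+\OO(1/n)\bigr).
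\end{equation}

On $(0,p_+)$ we have $E(u_{2+})^2=E(u_{1-})^2=e^{g_{1-}}=e^{g_{1+}+\psi}$. Therefore $E(u_2)^2=e^{g_1+\psi}$ just above this interval. Moreover, $\Re\psi=0$ and $\partial_y\Re\psi(x+iy)=-2\pi\lambda_1'(x)<0$ on the interval, so $|e^{\psi}|\le1$ for the points $z$ under consideration. Thus \eqref{two} gives \eqref{inner} in a half-disk centered at $x_0$, and we take for $U$ the union of the corresponding disks. For real $z$ this is \eqref{oncut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $\gamma$ be the closure of the set of points $\eta=a(\xi)\pm ib(\xi)$, $0<\xi<p_+$, oriented upwards. By \eqref{sum}, $\cos2a=\zeta_3$, so $a'(\xi)<0$ and $a(0+)=\pi/2$. The identity $\zeta_1+\zeta_2=1-\zeta_3$ becomes $\cosh b=\sin a\tan a$, and $b(p_+)=0$. Hence $\gamma$ is a smooth graph over the whole imaginary axis, contained in $0<\Re\eta<\pi/2$, with slope
\[
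\Bigl|\frac{da}{db}\Bigr|=\frac{\sinh b}{\sin a\,(1+\sec^2a)}\le\frac{\tan a}{1+\sec^2a}<1 .
\]
Since $1+v=\sec\eta=\OO(e^{-|\Im\eta|})$ as $|\Im\eta|\to\infty$, we may move the contour in \eqref{Rk} to $\gamma$.

On $\gamma$ we have $v=u_{1\mp}(\xi)$, $\theta(v)=\eta$ and $\tau(v)=\sqrt\xi$. Put $t=\sqrt{x^*}$ and $L(\eta)=\log|v|-t\Re\eta$. By \eqref{dtheta},
\begin{equation}\label{monotone}
\frac d{d\xi}\log|v|=\sqrt\xi\,a'(\xi)<0,\qquad \frac{dL}{d\xi}=(\sqrt\xi-t)\,a'(\xi).
\end{equation}
Let $a_*,b_*,r,L_*$ be the values of $a,b,|v|,L$ at $\xi=x^*$. Then $L<L_*$ on $\gamma$ except at $a_*\pm ib_*$, and $|v|<r$ exactly on the arc between these two points.

Let $x_n,y_n$ be the two arguments of the kernel in the theorem, and put $X=m\sqrt{x_n}$, $Y=m\sqrt{y_n}$. Both are $mt+\OO(1)$, and $X-Y\to\pi(x-y)/b_*$ by \eqref{gE}. All estimates below are uniform for bounded $x,y$. Write $F(u)=\cosh(X\theta(u))/(1+u)$. Summing a geometric progression in Cauchy's formula, we get for $|v|\ne r$
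\[
\sum_{k=0}^{m-1}S_k(X^2)v^k=F(v)\,\mathbf 1_{\{|v|<r\}}-\frac1{2\pi i}\oint_{|u|=r}\Bigl(\frac vu\Bigr)^m\frac{F(u)}{u-v}\,du .
\]
Together with \eqref{Rk} and \eqref{QK}, this gives
\begin{equation}\label{split}
\frac Y{m^2}K_n(x_n,y_n)=\frac1{2\pi i}\int_{a_*-ib_*}^{a_*+ib_*}e^{-Y\eta}\cosh(X\eta)\,d\eta-J_n ,
\end{equation}
where $J_n$ is a double integral over $\gamma$ and the circle. Lemma~\ref{lem:circle} gives $|\Re\theta(u)|\le a_*$ for $|u|=r$, so
\[
|J_n|\le C\int_\gamma e^{m(L(\eta)-L_*)}\,|\sec\eta|\left(\oint_{|u|=r}\frac{|du|}{|u-v|}\right)|d\eta| .
\]
The inner integral is $\OO\bigl(1+\bigl|\log\bigl||v|-r\bigr|\bigr|\bigr)$. By \eqref{monotone}, it is bounded away from $a_*\pm ib_*$ and integrable near these points. Since $\sec\eta$ decays exponentially, $J_n\to0$ by dominated convergence.

The first term on the right of \eqref{split} equals
\[
e^{a_*(X-Y)}\,\frac{\sin\bigl(b_*(X-Y)\bigr)}{2\pi(X-Y)}+\OO\bigl(e^{-a_*(X+Y)}\bigr).
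\]
As $m^2/(Yn\lambda_1'(x^*))\to2\pi/b_*$, we arrive at
\begin{equation}\label{rawlimit}
\lim_{n\to\infty}\frac{K_n(x_n,y_n)}{n\lambda_1'(x^*)}=e^{\pi a_*(x-y)/b_*}\,\frac{\sin\pi(x-y)}{\pi(x-y)} ,
\end{equation}
the quotients being understood by continuity when $x=y$. The case $x=y=0$ gives the limiting density. Finally, $(\PP^{\lambda_1})'(x^*)=-\Re G_{1+}(x^*)=-a_*/t$, so
\[
n\bigl(\PP^{\lambda_1}(x_n)-\PP^{\lambda_1}(y_n)\bigr)\to-\pi a_*(x-y)/b_* .
\]
Passing from $K_n$ to $\widetilde K_n$ therefore removes the exponential factor in \eqref{rawlimit}.
\end{proof}

\end{document}
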